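\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\G{\mathcal{G}}
\def\B{\mathcal{B}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title{Entire functions with integer derivatives at the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how slowly a transcendental entire function $f$ can grow if all its derivatives take integer values at all integers. The infimum of $\limsup_{r\to\infty} r^{-1}\log\log\max_{|z|=r}|f(z)|$ over such $f$ is the largest eigenvalue $\lambda=1.7\ldots$ of the kernel $\log|(1-xy)/(x-y)|$ on $[-1,1]$. This closes the gap between the bounds $\log 2$ of Welter and $\pi$ of Fridman.

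If only $f,f',\ldots,f^{(s-1)}$ are required to be integer-valued on $\N$, we show that the least exponential type is asymptotic to $\gamma s$, where $\gamma=0.843\ldots$ is Pisot's constant. This solves the asymptotic form of a problem of Gelfond and Selberg. We also find the least type when all derivatives are integers at $0,1,\ldots,k-1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In \cite{BMRW}, Bhardwaj, McCulloch, Ramachandran and Woo prove o-minimal versions of results going back to P\'olya \cite{Polya}, who showed that a transcendental entire function with $f(\N)\subseteq\Z$ has exponential type at least $\log 2$. Their argument, in the tradition of Selberg and Langley, rests on a family of difference operators with two properties. Each operator returns a new value of the function plus a combination of earlier values. Each is also small, by Cauchy's formula, once the function has been replaced by an analytic substitute. We study problems in which the \emph{derivatives} of an entire function must be integers too. These are the problems of \S\S3.2--3.4 of Waldschmidt's survey \cite{Wal}.

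An entire function $f$ is \emph{utterly integer-valued} if $f^{(j)}(a)\in\Z$ for all $j\in\N$ and $a\in\Z$. For nonconstant $f$, put
$$\alpha(f)=\limsup_{r\to\infty}\frac{\log\log|f|_r}{r},\qquad\text{where } |f|_r=\max_{|z|=r}|f(z)|.$$
Straus \cite{Str51} suggested that all utterly integer-valued functions might be polynomials. Fridman \cite{Fri} found transcendental examples with $\alpha(f)\le\pi$, and proved that any such example has $\alpha(f)\ge\log(1+1/e)$. Welter \cite{WelA} raised the lower bound to $\log 2$; see also Sato \cite{Sato}. Our main theorem gives the exact threshold. Let $\G$ be the operator on $L^2[-1,1]$ defined by
$$\G\varphi(x)=\int_{-1}^1 g(x,y)\varphi(y)\,dy,\qquad g(x,y)=\log\left|\frac{1-xy}{x-y}\right|,$$
and let $\lambda$ be its largest eigenvalue. We have $1.72<\lambda<1.78$ by Remark~\ref{num}.

\begin{theorem}\label{utter}
Every transcendental utterly integer-valued function $f$ satisfies $\alpha(f)\ge\lambda$. For every $\beta>\lambda$ there are continuum many transcendental utterly integer-valued functions with $\alpha(f)\le\beta$.
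\end{theorem}

\noindent
In \cite{BMRW} the operators are $\Delta^{n-a}(\Delta-1)^a$, and the ratio $n/a$ is tuned to make them small. Our proof has analogous operators, which involve a different number of derivatives at each integer. The quantity to be tuned is then a function, and the best choice is governed by $\G$. These operators do not have integer coefficients, so we apply them to differences of two functions. This gives a counting argument of the kind used by Perelli and Zannier \cite{PZ}, which takes the place of Siegel's lemma in Schneider's method (compare \cite{Wal78}).

\smallskip\noindent
Our second theorem concerns the oldest of the three problems. An entire function $f$ is \emph{$s$-times integer-valued} if $f^{(j)}(a)\in\Z$ for all $j<s$ and $a\in\N$. Let $\theta_s$ be the infimum of the exponential types of the transcendental functions with this property, so that $\theta_1=\log2$. In 1929 Gelfond \cite{Gel} proved that $\theta_s\ge s\log(1+e^{(1-s)/s})$. This was improved by Selberg \cite{Sel}, by Bundschuh and Zudilin \cite{BZ}, and by Welter \cite{WelB}. Bundschuh and Zudilin also showed that $\theta_s\le\pi s/3$. To our knowledge, $\theta_s/s$ was not known to converge. Let $\gamma=0.843\ldots$ be Pisot's constant \cite{Pis}, the number for which $\{e^t:|t|\le\gamma\}$ has logarithmic capacity $1$.

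\begin{theorem}\label{gelfond}
Let $s\ge1$. There are only countably many $s$-times integer-valued functions of exponential type less than $\gamma s$, and there are continuum many of type $\gamma s$. Moreover
$$\gamma s-2\gamma\sqrt{s\,(1+\log(s+1))}-1\ \le\ \theta_s\ \le\ \gamma s .$$
In particular $\theta_s/s\to\gamma$.
\end{theorem}

\noindent
The proof uses an entire function that imitates $f^{1/s}$. It is supplied by the Ohsawa--Takegoshi theorem, and it reduces the main estimate to Pisot's case $s=1$ with no loss in the exponent. We finish by playing two functional equations against each other, an idea of Gramain \cite{Gra}; compare also \cite{WelB}. The theorem does not determine any individual $\theta_s$ with $s\ge2$, and its lower bound is of interest only for large $s$; see Conjecture~\ref{conj}.

\smallskip\noindent
Finally, an entire function is a \emph{$k$-point Hurwitz function} if all its derivatives are integers at $0,1,\ldots,k-1$. Straus \cite{Str50} proved that a transcendental one has order at least $k$. Put $\tau_k(f)=\limsup_{r\to\infty} r^{-k}\log|f|_r$. Bieberbach asserted that $\tau_k(f)\ge1$ in the transcendental case, but Fridman and Sato noted a counterexample with $\tau_4(f)=1/2$; see \cite[\S3.3]{Wal}, where no sharp bound is recorded for $k\ge3$.

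\begin{theorem}\label{hurwitz}
Let $k\ge1$. Every transcendental $k$-point Hurwitz function satisfies
$$\tau_k(f)\ \ge\ \big(1!\,2!\cdots(k-1)!\big)^{-2/k},$$
and equality holds for continuum many of them.
\end{theorem}

\noindent
Growth thresholds for functions with integer derivatives on a finite set, and differential equations below those thresholds, were studied by Straus and his collaborators \cite{SS,Cay,CS,LS}. We claim no novelty for the critical value itself, or for Proposition~\ref{hbounds} and Lemma~\ref{dfinite}. Our contribution is the exclusion of transcendental solutions of the differential equations, by means of $E$-functions. Lockhart and Straus \cite{LS} classify the functions below their threshold when suitable exponential polynomials exist. We have seen only the abstract of that paper, and cannot rule out a larger overlap with Theorem~\ref{hurwitz}. The first two theorems do not depend on the third.

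\subsection*{Notations and conventions}
We write $\N=\{0,1,\ldots\}$ and $\Delta f(z)=f(z+1)-f(z)$. The function $f$ counts as one of its own derivatives. The letter $C$ denotes positive constants that may change from line to line. They may depend on the fixed parameters, but not on the running variables $N,n,T,z,F$. A continuous \emph{weight} $w:[0,\infty)\to\R$ defines a norm
$$\|F\|=\sup_{z\in\C}|F(z)|e^{-w(|z|)}\in[0,\infty]$$
on entire functions. Each of \S\S\ref{U}--\ref{H} uses its own family of weights.

\section{Technical preliminaries}

\noindent
This section contains the counting and construction lemmas shared by the three proofs, followed by two results from the literature.

A \emph{schedule} is a sequence $(a_N)_{N\in\N}$ of integers. Given a schedule, set
$$m_N(a)=\#\{i<N: a_i=a\},\qquad \ell_N(F)=F^{(m_N(a_N))}(a_N).$$
Let $V_N$ be the space of entire functions killed by $\ell_0,\ldots,\ell_{N-1}$. Thus $F\in V_N$ if and only if $F$ vanishes to order at least $m_N(a)$ at every $a$. We call an entire function $F$ \emph{integral} if $\ell_N(F)\in\Z$ for all $N$.

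Let $0<\rho<1$. We call the schedule \emph{$\rho$-contracting} for a given weight if $\bigcap_NV_N$ contains no nonzero function of finite norm, and
$$|\ell_N(F)|\le C\rho^N\|F\|\qquad\text{for all } N \text{ and all } F\in V_N .$$
The first condition is automatic if some integer occurs infinitely often. By Cauchy's inequalities, the second need only be checked for large $N$.

\begin{lemma}\label{count}
For a $\rho$-contracting schedule and $T\ge1$, the number of integral $F$ with $\|F\|\le e^T$ is at most
$$\exp\left(\frac{T^2}{2\log(1/\rho)}+O(T)\right).$$
\end{lemma}

\begin{proof}
If two such functions agree under $\ell_0,\ldots,\ell_{N-1}$, their difference lies in $V_N$. So once these values are fixed, there are at most $1+\lfloor 2C\rho^Ne^T\rfloor$ possibilities for the integer $\ell_N(F)$. This number is $1$ for $N>(T+\log 2C)/\log(1/\rho)$, and is at most $4C\rho^Ne^T$ for the remaining $N$. The whole sequence $(\ell_N(F))_N$ determines $F$, so the bound follows by taking the product over $N$.
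\end{proof}

\begin{corollary}\label{dep}
For a $\rho$-contracting schedule, a $\Z$-linearly independent family of integral functions of norm at most $e^T$ has $O(T)$ members as $T\to\infty$.
\end{corollary}

\begin{proof}
Suppose it has $n=\lceil 5T/\log(1/\rho)\rceil$ members. Their combinations with integer coefficients in $[0,e^T]$ give at least $e^{nT}$ distinct integral functions of norm at most $ne^{2T}\le e^{3T}$. For large $T$ this contradicts Lemma~\ref{count}.
\end{proof}

\noindent
For the opposite direction we use the classical inductive choice of coefficients, as in \cite{Sato}.

\begin{lemma}\label{build}
Let $E_N\in V_N$ be real on $\R$ with $\ell_N(E_N)=1$, and suppose that $\sum\|E_N\|<\infty$ for some weight. Then continuum many of the functions $f=\sum c_NE_N$ with $0\le c_N<2$ are integral and transcendental.
\end{lemma}

\begin{proof}
The series converges locally uniformly, and $\ell_N(f)=c_N+\sum_{i<N}c_i\ell_N(E_i)$. At each step two choices of $c_N$ make this an integer, and they give different integers. So we obtain continuum many integral functions. Only countably many are polynomials, since a polynomial of degree less than $N$ is determined by $\ell_0,\ldots,\ell_{N-1}$.
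\end{proof}

\begin{lemma}\label{sched}
Let $\emptyset\ne X\subseteq\Z$. For $a\in X$ let $\mu_a:[t_*,\infty)\to[0,\infty)$ be continuous, nondecreasing and unbounded, with only finitely many $\mu_a(t)$ nonzero for each $t$. Then there are a schedule in $X$, containing each element of $X$ infinitely often, and reals $t_N\to\infty$, such that for all large $N$ we have $\mu_{a_N}(t_N)>0$ and
$$\mu_a(t_N)-1\le m_N(a)\le\mu_a(t_N)\qquad(a\in X).$$
\end{lemma}

\begin{proof}
Give each pair $(a,j)$, with $a\in X$ and $j\ge1$ an integer, the time $\min\{t:\mu_a(t)\ge j\}$. List the pairs by nondecreasing time. Let $a_N$ be the first entry of the $N$th pair and $t_N$ its time. A pair $(a,j)$ listed earlier has $j\le\mu_a(t_N)$. If $t_N>t_*$, then by continuity every pair with $j<\mu_a(t_N)$ is listed earlier.
\end{proof}

\subsection*{Approximate roots}
The following is the Ohsawa--Takegoshi theorem \cite{OT} for extension from a point of $\C$, in the form given by the main theorem of \cite{Ohs}.

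\begin{fact}\label{OT}
There is an absolute constant $c_0$ with the following property. If $u$ is subharmonic on $\C$ and $u(z_0)>-\infty$, then there is an entire $G$ with $|G(z_0)|^2=e^{u(z_0)}$ and
$$\int_\C\frac{|G(z)|^2e^{-u(z)}}{(1+|z-z_0|^2)^2}\,dA(z)\le c_0,$$
where $dA$ is area measure.
\end{fact}

\begin{corollary}\label{root}
Let $H$ be entire with $H(z_0)\ne0$, and let $s\ge1$. There is an entire $G$ that vanishes at every zero of $H$ of order at least $s$, such that $|G(z_0)|^s=|H(z_0)|$ and, with $C$ absolute,
$$|G(z)|\le C(2+|z-z_0|)^2\max_{|\zeta-z|\le1}|H(\zeta)|^{1/s}\qquad(z\in\C).$$
\end{corollary}

\begin{proof}
Apply Fact~\ref{OT} to $u=(2/s)\log|H|$. Near a zero $a$ of order at least $s$, the function $e^{-u}$ is at least a constant times $|z-a|^{-2}$. This is not integrable, so $G(a)=0$. The upper bound is the mean value inequality for $|G|^2$ on the unit disc about $z$.
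\end{proof}

\subsection*{$E$-functions}
A germ is \emph{D-finite} if it satisfies a nonzero homogeneous linear differential equation with polynomial coefficients. The next result is used only in \S\ref{H}.

\begin{fact}[Andr\'e {\cite[Theorems 4.2 and 4.3]{And}}]\label{andre}
Let $Y(w)=\sum y_nw^n/n!$ be D-finite. Suppose that $|y_n|\le d^{n+1}$ and $d^{n+1}y_n\in\Z$ for some integer $d\ge1$ and all $n$. Then $Y$ is annihilated by a monic differential operator with coefficients in $\Q[w,1/w]$.
\end{fact}

\noindent
Andr\'e works over $\overline\Q$. One passes to $\Q$ by applying a $\Q$-linear projection $\overline\Q\to\Q$ to the coefficients of the operator.

\section{Utterly integer-valued functions}\label{U}

\noindent
In this section $\|\cdot\|_\alpha$ is the norm with weight $w(r)=e^{\alpha r}$.

The kernel $g$ is symmetric, is positive on $(-1,1)^2$, and is at most $\log(2/|x-y|)$. Hence $\G$ is a self-adjoint Hilbert--Schmidt operator. It maps $L^2$ into $C[-1,1]$, because $x\mapsto g(x,\cdot)$ is continuous into $L^2$. A nonzero compact self-adjoint operator with nonnegative kernel has its norm as an eigenvalue, with a nonnegative eigenfunction: replace $\psi$ by $|\psi|$ in the Rayleigh quotient. In particular $\lambda$ is the norm of $\G$.

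A \emph{profile} is a continuous $\varphi:\R\to[0,\infty)$ with $\varphi(0)>0$ that vanishes outside $(-b,b)$ for some $b<1$. Given a profile and $\alpha>0$, apply Lemma~\ref{sched} with $X=\Z$ and
$$\mu_a(R)=\int_1^R\alpha e^{\alpha r}\varphi(a/r)\,dr .$$
The integral functions for this schedule are exactly the utterly integer-valued ones. At step $N$ we abbreviate
$$R=t_N,\qquad m_a=m_N(a),\qquad n=a_N,\qquad x=n/R.$$
For large $N$ we have $|x|<b$, and $m_a=0$ whenever $|a|\ge bR$. Both halves of Theorem~\ref{utter} depend on the quantity
$$\Lambda_N=\log m_n!-\sum_{a\ne n}m_a\,g(x,a/R).$$

\begin{lemma}\label{energy}
As $N\to\infty$ we have $m_n=O(e^{\alpha R})$,
$$N=Re^{\alpha R}\Big(\int\varphi+o(1)\Big),\qquad\text{and}\qquad \Lambda_N=Re^{\alpha R}\big(\alpha\varphi(x)-\G\varphi(x)+o(1)\big).$$
\end{lemma}

\begin{proof}
Let $|a|<bR$. The range $r\le R-\sqrt R$ contributes $o(e^{\alpha R})$ to $\mu_a(R)$, and on the remaining range $a/r-a/R=O(R^{-1/2})$. By uniform continuity,
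$$m_a=e^{\alpha R}\big(\varphi(a/R)+o(1)\big)\qquad\text{uniformly in }a .$$
Summing over $a$ gives the formula for $N$. Write $m_n=ve^{\alpha R}$. Since $v$ and $v\log v$ are bounded, Stirling's formula gives
$$\log m_n!=\alpha Rve^{\alpha R}+O(e^{\alpha R})=Re^{\alpha R}(\alpha\varphi(x)+o(1)).$$
It remains to see that $R^{-1}\sum_{a\ne n}e^{-\alpha R}m_a\,g(x,a/R)=\G\varphi(x)+o(1)$. Fix a small $\eta>0$. As $g(x,y)\le\log(2/|x-y|)$, the points within $\eta$ of $x$ contribute $O(\eta\log(1/\eta))$ both to the sum and to the integral. On $\{(x,y)\in[-b,b]^2:|x-y|\ge\eta\}$ the kernel is uniformly continuous, so there the Riemann sums converge uniformly in $x$. Now let $\eta\to0$.
\end{proof}

\begin{proposition}\label{ulow}
If $0<\alpha<\lambda$, then some profile gives a schedule that is $\rho$-contracting for $\|\cdot\|_\alpha$, for some $\rho<1$.
\end{proposition}

\begin{proof}
For $0<b<1$ choose a continuous $\chi:\R\to[0,1]$ that equals $1$ on $[-b^2,b^2]$ and vanishes outside $(-b,b)$. As $b\to1$, the operator $\chi\G\chi$ tends to $\G$ in Hilbert--Schmidt norm. Fix $b$ so that its operator norm $\lambda'$ exceeds $\alpha$. Let $\psi\ge0$ be an eigenfunction for $\lambda'$, and put $\varphi=\chi\psi$. Then $\varphi\ne0$ and $\lambda'\varphi=\chi^2\G\varphi$. Since $\G\varphi$ is continuous and positive on $(-1,1)$, the function $\varphi$ is a profile, and for some $\delta>0$
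$$\G\varphi-\alpha\varphi\ \ge\ (1-\alpha/\lambda')\,\G\varphi\ \ge\ \delta\qquad\text{on }[-b,b].$$

Consider the Blaschke product
$$B(z)=\prod_a\left(\frac{R(z-a)}{R^2-az}\right)^{m_a},$$
which has modulus $1$ on $|z|=R$, and the functional
$$F\ \longmapsto\ \frac{B^{(m_n)}(n)}{2\pi i}\int_{|z|=R}\frac{F(z)}{B(z)(z-n)}\,dz .$$
This is our difference operator. For $F\in V_N$ the quotient $F/B$ is analytic on $|z|\le R$, so the functional equals $\ell_N(F)$. For large $N$,
$$|B^{(m_n)}(n)|=e^{\Lambda_N}\big(R(1-x^2)\big)^{-m_n}\le e^{\Lambda_N}.$$
Lemma~\ref{energy} therefore gives, for $F\in V_N$,
$$|\ell_N(F)|\le\frac{\exp(\Lambda_N+e^{\alpha R})}{1-b}\,\|F\|_\alpha\le\exp\big(-(\delta+o(1))Re^{\alpha R}\big)\|F\|_\alpha .$$
Since $N=O(Re^{\alpha R})$, the schedule is contracting.
\end{proof}

\noindent
For $\alpha>\lambda$ we choose a profile that makes $\Lambda_N$ positive, and approximate $B$ by a polynomial. Near the ends of the profile $\Lambda_N$ can still be negative, and an extra factor is needed there.

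\begin{proposition}\label{uup}
If $\beta>\lambda$, there are a schedule containing every integer infinitely often and real polynomials $E_N\in V_N$, such that $\ell_N(E_N)=1$ and $\sum\|E_N\|_\beta<\infty$.
\end{proposition}

\begin{proof}
Choose $\lambda<\alpha<\beta$ and $\alpha/\beta<b_1<b_2<b<1$. The series $\varphi_1=\sum_{j\ge0}\alpha^{-j-1}\G^j1$ converges in $L^2$ and is nonnegative. It satisfies $\alpha\varphi_1=1+\G\varphi_1$, so it is continuous and positive. Let $\varphi=\chi\varphi_1$, where $\chi:\R\to[0,1]$ is continuous, equals $1$ on $[-b_2,b_2]$, and vanishes outside $(-b,b)$. Then $\varphi$ is a profile, and $\alpha\varphi-\G\varphi\ge1$ on $[-b_2,b_2]$.

Use the schedule attached to $\varphi$ and $\alpha$. By Lemma~\ref{energy} there are $c,c'>0$ such that, for large $N$,
\begin{equation}\label{Lam}
\Lambda_N\ge3cN\quad\text{if }|x|\le b_2,\qquad\qquad \Lambda_N\ge-c'N\quad\text{in all cases}.
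\end{equation}
Fix positive integers $L$ and $A$ with $(1+b^L)/(1-b^L)\le e^c$ and $A\log(b_2/b_1)\ge c'+3c$.

For real $y$ with $|y|\le b$, the function
$$q_y(\zeta)=\frac{\zeta-y}{1-y\zeta}\,\big(1-(y\zeta)^L\big)$$
is a real polynomial of degree at most $L$. We have $|q_y(\zeta)|\le1+b^L$ for $|\zeta|\le1$. We also have $|q_y(x)|\ge(1-b^L)e^{-g(x,y)}$ and $q_x'(x)\ge1$. Hence $\Pi(z)=\prod_aq_{a/R}(z/R)^{m_a}$ lies in $V_N$, and
$$|\ell_N(\Pi)|\ge e^{\Lambda_N}R^{-m_n}(1-b^L)^N .$$
Since $m_n\log R=o(N)$, it follows for large $N$ that
$$|\Pi(z)/\ell_N(\Pi)|\le\exp(-\Lambda_N+2cN)\qquad(|z|\le R).$$
For large $N$ define
$$E_N(z)=\frac{\Pi(z)}{\ell_N(\Pi)}\quad\text{if }|x|\le b_2,\qquad E_N(z)=\Big(\frac zn\Big)^{AN}\frac{\Pi(z)}{\ell_N(\Pi)}\quad\text{if }|x|>b_2 .$$
In both cases $E_N\in V_N$ and $\ell_N(E_N)=1$. By \eqref{Lam} and the choice of $A$, we have $|E_N(z)|\le e^{-cN}$ for $|z|\le b_1R$.

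Now let $|z|=r\ge b_1R$. The degree of $E_N$ is at most $(A+L)N$, so the maximum principle outside the disc of radius $b_1R$ gives
$$\log|E_N(z)|\le-cN+(A+L)N\log\frac{r}{b_1R}.$$
Here $N=O(Re^{\alpha R})=O(re^{\alpha r/b_1})$ and $\alpha/b_1<\beta$. So the last term is at most $e^{\beta r}$ once $N$ is large, and then $\|E_N\|_\beta\le e^{-cN}$. For the finitely many remaining $N$, take for $E_N$ the appropriate multiple of $\prod_a(z-a)^{m_N(a)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{utter}]
The second assertion follows from Proposition~\ref{uup} and Lemma~\ref{build}.

For the first, let $f$ be nonconstant and utterly integer-valued, with $\alpha(f)<\alpha_0<\alpha<\lambda$. Then $|f|_r\le\exp(Ce^{\alpha_0r})$ for all $r$. Put $\kappa=\alpha/(\alpha-\alpha_0)$. Young's inequality, and the bound $r^i\le i!\,e^r$, give
$$|f|_r^{\,j}\le\exp\big(\tfrac12e^{\alpha r}+Cj^\kappa\big),\qquad r^i\le C\,i!\exp\big(\tfrac12e^{\alpha r}\big),$$
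with $C$ independent of $i,j,r$. So the utterly integer-valued functions
$$z^if(z)^j,\qquad 0\le i<T/\log T,\quad 0\le j<(\log T)^2,$$
have $\|\cdot\|_\alpha$-norm $e^{O(T)}$. There are at least $T\log T$ pairs $(i,j)$. By Proposition~\ref{ulow} and Corollary~\ref{dep}, this family is linearly dependent for large $T$. Thus $f$ is algebraic over $\C(z)$. It therefore has polynomial growth, and being entire it is a polynomial.
\end{proof}

\begin{remark}\label{num}
For $\varphi(x)=1-x^2$, integration by parts gives
\begin{align*}
\frac{\G\varphi(x)}{\varphi(x)}&=\frac{2(1+x^2)}{3x^2}-\frac{(1-x^2)^2}{3x^3}\log\frac{1+x}{1-x}\\
&=\frac{16}9-\frac{16}3\sum_{j\ge1}\frac{x^{2j}}{(2j-1)(2j+1)(2j+3)} .
\end{align*}
Pairing $\G\varphi\le\frac{16}9\varphi$ with a nonnegative eigenfunction shows that $\lambda\le16/9$. The Rayleigh quotient of $\varphi$ shows that $\lambda\ge5\pi^2/8-40/9=1.724\ldots$.
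\end{remark}

\begin{remark}
Suppose the derivatives are required to be integers only on $\N$. The same proof applies with $X=\N$, with profiles defined on $[0,\infty)$, and with all intervals intersected with $[0,1]$. The threshold is then the largest eigenvalue of the kernel $g$ on $[0,1]$. The test function $1$ shows that it is at least $\pi^2/6-1/2>1.14$.
\end{remark}

\section{Functions with $s$ integer-valued derivatives}\label{S}

\noindent
In this section $\|\cdot\|_\theta$ is the norm with weight $w(r)=\theta r$. We use the schedule $a_N=\lfloor N/s\rfloor$, whose integral functions are the $s$-times integer-valued ones.

Recall from \cite[Chapter 5]{Boas} that the Borel transform $\B G(t)=\sum_jG^{(j)}(0)t^{-j-1}$ has circle of convergence $|t|=\tau_1(G)$. For $|t|>\tau$ and $\tau'>\tau$, and $\|G\|_\tau$ finite, we have
\begin{equation}\label{borel}
|\B G(t)|\le\frac{\|G\|_\tau}{|t|-\tau},\qquad G(z)=\frac1{2\pi i}\int_{|t|=\tau'}e^{zt}\,\B G(t)\,dt .
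\end{equation}
Let $K_\tau=\{e^t:|t|\le\tau\}$ and let $c(\tau)$ be its capacity, so that $c(\gamma)=1$. The capacity equals the transfinite diameter, and there are monic polynomials $S_n$ of degree $n$ with $\max_{K_\tau}|S_n|^{1/n}\to c(\tau)$; see \cite[\S5.5]{Ran}. We begin with the case $s=1$, which is in essence Pisot's.

\begin{lemma}\label{one}
Let $0<\tau/\gamma<\rho<1$. If $G$ is entire and vanishes at $0,1,\ldots,n-1$, then $|G(n)|\le C\rho^n\|G\|_\tau$, with $C$ depending only on $\tau$ and $\rho$.
\end{lemma}

\begin{proof}
Choose $\tau<\tau'<\rho\gamma$. For $|t_1|,\ldots,|t_m|\le\tau'$, the function $\zeta\mapsto\prod_{i<j}(e^{\zeta t_i}-e^{\zeta t_j})$ vanishes to order at least $\binom m2$ at $0$. Schwarz's lemma on $|\zeta|\le\gamma/\tau'$, and the definition of the transfinite diameter, give $c(\tau')\le(\tau'/\gamma)c(\gamma)<\rho$. So there are monic $S_n$ of degree $n$ with $|S_n|\le C\rho^n$ on $K_{\tau'}$. Now
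$$G(n)=S_n(1+\Delta)G(0)=\frac1{2\pi i}\int_{|t|=\tau'}S_n(e^t)\,\B G(t)\,dt,$$
and the claim follows from \eqref{borel}.
\end{proof}

\begin{proposition}\label{slow}
If $0<\theta/(\gamma s)<\rho<1$, then the schedule $\lfloor N/s\rfloor$ is $\rho$-contracting for $\|\cdot\|_\theta$.
\end{proposition}

\begin{proof}
By Jensen's formula, a nonzero function vanishing to order $s$ on $\N$ has type at least $s>\theta$. This gives the first condition.

Let $N=sn+j$ with $0\le j<s$, and let $F\in V_N$ with $\|F\|_\theta=1$. The function $H=F/(z-n)^j$ is entire, $\ell_N(F)=j!\,H(n)$, and $\|H\|_\theta\le e^{2\theta}$ by the maximum principle on $|z-n|\le1$. We may assume that $H(n)\ne0$. Choose $\tau$ and $\rho_1$ with $\theta/(\gamma s)<\tau/\gamma<\rho_1<\rho$. Corollary~\ref{root} with $z_0=n$ gives an entire $G$ that vanishes at $0,\ldots,n-1$ and satisfies
$$|G(n)|^s=|H(n)|,\qquad\|G\|_\tau\le C(n+2)^2 .$$
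By Lemma~\ref{one}, $|\ell_N(F)|\le C(n+2)^{2s}\rho_1^{sn}\le C\rho^N$.
\end{proof}

\begin{proposition}\label{sup}
There are $E_N\in V_N$, real on $\R$ and with $\ell_N(E_N)=1$, such that $\sum\|E_N\|_\theta<\infty$ for every $\theta>\gamma s$.
\end{proposition}

\begin{proof}
The exponential is injective on $|t|<\pi$, so $K_\gamma$ is a closed Jordan domain. It has capacity $1$, so there is a conformal map $\Phi(w)=w+O(1)$ from its exterior onto the exterior of the unit disc. Put
$$h_n(z)=\frac1{2\pi i}\int_{|t|=\tau}\frac{e^{(z+1)t}}{\Phi(e^t)^{n+1}}\,dt,\qquad\gamma<\tau<\pi .$$
This does not depend on $\tau$, and is real on $\R$ by symmetry. For $a\in\N$, substitute $w=e^t$ and move the contour to a large circle. We find that $h_n(a)=0$ for $a<n$, and $h_n(n)=1$. Moreover $\|h_n\|_\tau\le Cr_\tau^{-n}$, where $r_\tau=\min_{|t|=\tau}|\Phi(e^t)|>1$.

For $N=sn+j$ with $0\le j<s$, let $E_N=(z-n)^jh_n^s/j!$. Then $E_N\in V_N$ and $\ell_N(E_N)=1$. Given $\theta>\gamma s$, take $\tau<\theta/s$ above. Then $\|E_N\|_\theta\le C(n+1)^sr_\tau^{-sn}$.
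\end{proof}

\noindent
We also need a supply of small multipliers. The following polynomials are familiar from the theory of linear forms in logarithms.

\begin{lemma}\label{mult}
Let $L=1+\log(s+1)$. For each $i\in\N$ there is an $s$-times integer-valued $p_i\in\Q[z]$ of degree $i$ with $\|p_i\|_1\le Ce^{Li}$, where $C$ depends only on $s$.
\end{lemma}

\begin{proof}
Write $i=sn+j$ with $0\le j<s$, let $d_n=\operatorname{lcm}(1,\ldots,n)$, and put $p_i=d_n^{s-1}z^j\binom zn^s$. On polynomials of degree at most $n$ we have $d/dz=\sum_{h=1}^n(-1)^{h-1}\Delta^h/h$. So $d_n\,d/dz$ preserves the integer-valued ones, and $p_i$ is $s$-times integer-valued by Leibniz's rule.

For $0<y<1$ the binomial series gives $|\binom zn|\le\binom{|z|+n-1}{n}\le y^{-n}(1-y)^{-|z|}$. Take $y=1/(s+1)$. Since $s\log(1+1/s)<1$, we get $\|p_i\|_1\le Cd_n^{s-1}(s+1)^{sn}$. Finally $d_n^{s-1}\le Ce^{sn}$ by the prime number theorem.
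\end{proof}

\begin{proof}[Proof of Theorem~\ref{gelfond}]
Countability below type $\gamma s$ follows from Proposition~\ref{slow} and Lemma~\ref{count}. Proposition~\ref{sup} and Lemma~\ref{build} give continuum many transcendental examples of type at most $\gamma s$, and all but countably many of them have type exactly $\gamma s$. In particular $\theta_s\le\gamma s$.

For the lower bound, let $L$ be as in Lemma~\ref{mult}. Suppose $f$ is $s$-times integer-valued and
$$\tau_1(f)+1<\theta<\gamma\big(s-2\sqrt{sL}\big).$$
We must show that $f$ is a polynomial. Let $m=\lfloor\sqrt{sL}\rfloor$. Then $m<s$, and
$$(s-m)e^{-L/(m+1)}\ \ge\ s-m-\frac{sL}{m+1}\ \ge\ s-2\sqrt{sL}.$$
So we may choose $\rho$ with $\theta/(\gamma(s-m))<\rho<e^{-L/(m+1)}$.

We claim that any $(s-m)$-times integer-valued functions $f_0,\ldots,f_m$ of type less than $\theta-1$ are linearly dependent over $\Q[z]$. Consider the sums
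$$\sum_{j=0}^m\ \sum_{0\le i\le T/L}c_{ij}\,p_if_j,\qquad c_{ij}\in\Z,\quad 0\le c_{ij}\le e^{T-Li}.$$
They are $(s-m)$-times integer-valued and have $\|\cdot\|_\theta$-norm $O(Te^T)$. By Proposition~\ref{slow} for $s-m$ and Lemma~\ref{count}, they represent at most $\exp\big((1+o(1))T^2/(2\log(1/\rho))\big)$ functions. The number of arrays $(c_{ij})$ is $\exp\big((1+o(1))(m+1)T^2/(2L)\big)$, which is larger for large $T$ by the choice of $\rho$. So two sums coincide. The $p_i$ are linearly independent, and the claim follows.

Apply the claim to the derivatives of $f$, and then to its translates. We obtain nontrivial relations with coefficients in $\Q[z]$,
$$\sum_{j=0}^mP_j(z)f^{(j)}(z)=0,\qquad\sum_{j=0}^m\tilde P_j(z)f(z+j)=0 .$$
Modulo entire functions of $t$, the Borel transform turns multiplication by $z$ into $-d/dt$, differentiation into multiplication by $t$, and translation by $1$ into multiplication by $e^t$. Hence $\B f$ satisfies two inhomogeneous linear differential equations whose coefficients and right-hand sides are entire. Their leading coefficients are $Q(t)$ and $\tilde Q(e^t)$, for some nonzero $Q,\tilde Q\in\Q[X]$.

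If $\tau_1(f)>0$, then $\B f$ has a singular point $t_0\ne0$ on its circle of convergence. Solutions continue analytically wherever the leading coefficient is nonzero, so $Q(t_0)=\tilde Q(e^{t_0})=0$. This contradicts the Hermite--Lindemann theorem. Thus $\tau_1(f)=0$, and $f$ is a polynomial by P\'olya's theorem.
\end{proof}

\subsection*{The individual constants}
For $s=1$, the function $2^z$ lies below the threshold $\gamma s$. It is not $2$-times integer-valued, and we expect that nothing takes its place when $s\ge2$.

\begin{conj}\label{conj}
For every $s\ge2$ we have $\theta_s=\gamma s$.
\end{conj}

\noindent
By Theorem~\ref{gelfond}, at most countably many functions can violate this. We have not been able to exclude them.

\section{Hurwitz functions at $k$ points}\label{H}

\noindent
In this section $\|\cdot\|_\sigma$ is the norm with weight $w(r)=\sigma r^k$. Set
$$P(z)=z(z-1)\cdots(z-k+1),\qquad D=\prod_{a=0}^{k-1}|P'(a)|=\big(1!\cdots(k-1)!\big)^2,\qquad\delta=D^{1/k}.$$
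The threshold in Theorem~\ref{hurwitz} is $1/\delta$. Apply Lemma~\ref{sched} with $X=\{0,\ldots,k-1\}$, with $t_*$ large, and with
$$\mu_a(t)=t+\frac{t}{\log t}\,\log\frac{\delta}{|P'(a)|}.$$
The integral functions are the $k$-point Hurwitz functions. Since $\sum_a\mu_a(t)=kt$, we have $N=kt_N+O(1)$.

\begin{proposition}\label{hbounds}
Let $\Pi=\prod_a(z-a)^{m_N(a)}$ and $E_N=\Pi/\ell_N(\Pi)$. For each $\sigma>0$, uniformly in $F\in V_N$,
$$\|E_N\|_\sigma\le(\sigma\delta)^{-N/k}e^{o(N)},\qquad|\ell_N(F)|\le(\sigma\delta)^{N/k}e^{o(N)}\|F\|_\sigma .$$
\end{proposition}

\begin{proof}
Write $t=t_N$ and $n=a_N$. Stirling's formula gives
$$\log m_N(n)!=t\log t-t+t\log(\delta/|P'(n)|)+o(t).$$
Also $\prod_{a\ne n}|n-a|^{m_N(a)}=|P'(n)|^te^{o(t)}$. Hence $|\ell_N(\Pi)|=(t\delta/e)^te^{o(t)}$. The first bound follows from
$$\|\Pi\|_\sigma\le\sup_{r\ge0}\,(r+k)^Ne^{-\sigma r^k}=\big(t/(e\sigma)\big)^te^{o(t)}.$$
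For the second, note that $\ell_N(F)=\ell_N(\Pi)\cdot(F/\Pi)(n)$. The maximum principle on $|z|^k\le t/\sigma$ bounds the last factor by $(e\sigma/t)^te^{o(t)}\|F\|_\sigma$.
\end{proof}

\subsection*{Fixing $f$}
In the next three lemmas, $f$ is a $k$-point Hurwitz function with $\tau_k(f)<1/\delta$.

\begin{lemma}\label{dfinite}
The function $f$ is D-finite.
\end{lemma}

\begin{proof}
Choose $\tau_k(f)<\sigma<1/\delta$. The schedule is contracting for $\|\cdot\|_\sigma$ by Proposition~\ref{hbounds}. Since $|f^{(j)}|_r\le j!\,|f|_{r+1}$, the integral functions $z^if^{(j)}$ with $i,j<T/\log T$ have norm $e^{O(T)}$. They are linearly dependent for large $T$ by Corollary~\ref{dep}.
\end{proof}

\begin{lemma}\label{expand}
We have $f(z)=\sum_{j<k}z^jY_j(P(z))$, where each $Y_j(w)=\sum_ny_{j,n}w^n/n!$ is D-finite and satisfies
$$D^{2n+1}y_{j,n}\in\Z,\qquad\limsup_{n\to\infty}|y_{j,n}|^{1/n}\le\tau_k(f).$$
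\end{lemma}

\begin{proof}
Write $(P(\zeta)-P(z))/(\zeta-z)=\sum_{j<k}z^jq_j(\zeta)$ with $q_j\in\Z[\zeta]$. Expanding $1/(P(\zeta)-P(z))$ in Cauchy's formula on a large circle gives the decomposition, with
$$y_{j,n}=\frac{n!}{2\pi i}\int\frac{f(\zeta)q_j(\zeta)}{P(\zeta)^{n+1}}\,d\zeta .$$
The circle $|\zeta|^k=n/\sigma$ gives $|y_{j,n}|\le\sigma^ne^{o(n)}$ for any $\sigma>\tau_k(f)$. At a root $a$ of $P$, the coefficient of $u^l$ in $(P(a+u)/u)^{-n-1}$ lies in $P'(a)^{-n-1-l}\Z$. The Taylor coefficients of $fq_j$ at $a$ up to order $n$ lie in $\frac1{n!}\Z$. Summing residues gives $D^{2n+1}y_{j,n}\in\Z$.

Let $z_a(w)$ be the branch of $P^{-1}$ with $z_a(0)=a$. The $Y_j$ solve the Vandermonde system $\sum_jz_a(w)^jY_j(w)=f(z_a(w))$. D-finite germs form a ring that contains the algebraic germs and is closed under algebraic substitutions. So the $Y_j$ are D-finite.
\end{proof}

\noindent
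By Fact~\ref{andre}, the $Y_j$ satisfy equations that are nonsingular at the critical values of $P$. This lets us recover each $Y_j\circ P$ from the derivatives of $f$.

\begin{lemma}\label{descent}
There is a nonzero $Q\in\Z[w]$ such that each $(QY_j)\circ P$ is a $k$-point Hurwitz function.
\end{lemma}

\begin{proof}
By Fact~\ref{andre}, there is a column vector $\mathbf y$, made of the $Y_j$ and some of their derivatives, with $\mathbf y'=A\mathbf y$ for a matrix $A$ over $\Q[w,1/w]$. Let $\epsilon_j$ be the unit row vector that picks out the entry $Y_j$. Let $W$ be the space of row vectors $v$ over $\Q(z)$ such that $v\,\mathbf y(P)$ lies in the $\Q(z)$-span of the derivatives of $f$. It contains $v_0=\sum_jz^j\epsilon_j$, and is stable under $v\mapsto v'/P'+vA(P)$.

Let $M$ be the matrix whose rows are the reduced echelon basis of $W$. A subscript $I$ will denote restriction to the pivot columns, so $M_I$ is the identity. Near a generic point, put $\tilde M(w)=M(z(w))$ for a branch $z(w)$ of $P^{-1}$. Stability gives $\tilde M'+\tilde MA=\Gamma\tilde M$ for an analytic matrix $\Gamma$. Choose an invertible $Z$ with $Z'=-Z\Gamma$. Then $X=Z\tilde M$ satisfies $X'=-XA$, so $X$ continues analytically along every path in $\C\setminus\{0\}$.

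Hence $\tilde M=X_I^{-1}X$ continues meromorphically along all these paths. Its entries are thus algebraic functions with no branch point in $\C\setminus\{0\}$. They have none at $0$ either, because $P$ has simple roots. By the monodromy theorem they are rational. So the entries of $M$ lie in $\C(P)$.

Now $v_0=(v_0)_IM$, and $1,z,\ldots,z^{k-1}$ are linearly independent over $\C(P)$. Comparing coefficients gives $\epsilon_j=(\epsilon_j)_IM\in W$. So each $Y_j\circ P$ is a $\Q(z)$-combination of derivatives of $f$. Every nonzero polynomial in $\Q[z]$ divides $Q\circ P$ for some nonzero $Q\in\Z[w]$. For a suitable $Q$, therefore, each $(QY_j)\circ P$ is a $\Z[z]$-combination of derivatives of $f$.
\end{proof}

\noindent
The last ingredient is a $p$-adic estimate in the style of Dwork's transfer principle. Fix $a=\lfloor(k-1)/2\rfloor$ and $h=|P'(a)|=a!\,(k-1-a)!$. This is the least value of $|P'|$ at a root, so $h\le\delta$. For a prime $p$, put $r_p=p^{-1/(p-1)}$. Let $\nu$ be the number of roots of $P$ in the disc $U=\{z\in\C_p:|z-a|_p<r_p\}$. Set $\kappa_p=1$ if $\nu=1$, or $p\ge5$, or $(p,\nu)=(3,2)$. Set $\kappa_p=1/r_p$ otherwise.

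\begin{lemma}\label{padic}
Let $Y=\sum y_nw^n/n!$ be as in Fact~\ref{andre}, and suppose all derivatives of $H=Y\circ P$ at $a$ are integers. Then $\limsup_n|y_n|_p^{1/n}\le\kappa_p/|h|_p$.
\end{lemma}

\begin{proof}
Choose $\varpi\in\C_p$ with $|\varpi|_p=r_p$. We have $r_p^n\le|n!|_p=r_p^ne^{o(n)}$. So the series $H(a+\varpi v)$ in $v$ has $p$-integral coefficients, and the Taylor series of $H$ at $a$ converges on $U$.

If $\nu=1$, then $P(a+\varpi v)/(\varpi P'(a))=v+O(v^2)$ has $p$-integral coefficients, and so does its compositional inverse. Hence the same holds for $Y(\varpi P'(a)v)$, which gives the bound.

Now let $\nu\ge2$. The series $H_n=Y^{(n)}\circ P$ at $a$ satisfy $H_{n+1}=H_n'/P'$. So they define meromorphic functions on $U$, with poles only at zeros $\xi$ of $P'$. By Fact~\ref{andre}, all $H_n$ lie in the $\Q[P,1/P]$-span of finitely many of them. As $P(\xi)\ne0$, their pole orders at $\xi$ are bounded. But a pole of one $H_n$ at $\xi$ would give $H_{n+1},H_{n+2},\ldots$ poles of strictly increasing order. So every $H_n$ is analytic on $U$.

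For $r<r_p$, let $[\,\cdot\,]_r$ be the Gauss norm of radius $r$ about $a$. It is multiplicative, and $[F']_r\le[F]_r/r$. Therefore
$$|y_n|_p=|H_n(a)|_p\le[H_n]_r\le\big(r[P']_r\big)^{-n}[H]_r .$$
Write $P(a+u)=\sum c_ju^j$ and let $r\to r_p$. We get
$$\limsup_{n\to\infty}|y_n|_p^{1/n}\le\big(|jc_j|_p\,r_p^j\big)^{-1}\qquad\text{whenever } jc_j\ne0 .$$
The choice $j=1$ settles the cases with $\kappa_p=1/r_p$. In the other cases $p$ is odd, so $\nu$ counts the roots congruent to $a$ modulo $p$. Then $c_\nu$ is a $p$-adic unit and $p^{\nu-1}$ divides $h$. So the choice $j=\nu$ suffices if $\operatorname{ord}_p(\nu)+\nu/(p-1)\le\nu-1$. This holds for $(p,\nu)=(3,2)$. It holds for $p\ge5$ because $\nu/5+\nu/4\le\nu-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hurwitz}]
Proposition~\ref{hbounds} and Lemma~\ref{build} give continuum many transcendental $k$-point Hurwitz functions with $\tau_k\le1/\delta$. It remains to show that there is no transcendental one with $\tau_k(f)<1/\delta$.

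Suppose there is. Then some $Y_j$ in Lemma~\ref{expand} is transcendental, and so is $Y=QY_j$, with $Q$ from Lemma~\ref{descent}. The numbers $y_n=Y^{(n)}(0)$ still satisfy the two conditions in Lemma~\ref{expand}, and infinitely many are nonzero. For these, the product formula gives $|y_n|\prod_{p\mid D}|y_n|_p\ge1$. Since $h$ divides $D$, Lemma~\ref{padic} yields
$$1\ \le\ \tau_k(f)\,h\,\kappa_2\kappa_3\ <\ h\,\kappa_2\kappa_3/\delta .$$

Let $k\le6$. Then no other root of $P$ is congruent to $a$ modulo $4$, and at most one is congruent to $a$ modulo $3$. So $\kappa_2=\kappa_3=1$, which contradicts $h\le\delta$.

Let $k\ge7$. Since $\kappa_2\kappa_3\le2\sqrt3$, we reach a contradiction once we show that $X_k=D/h^k$ is at least $(2\sqrt3)^k$. We have $X_7=24883200^2/36^7>7900>(2\sqrt3)^7$. Moreover
$$\frac{X_{k+1}}{X_k}=\binom{k}{\lfloor k/2\rfloor}\frac{k!}{\lceil k/2\rceil^k}\ \ge\ \frac{4^k\,k!}{(k+1)^{k+1}} .$$
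The right-hand side exceeds $4$ at $k=7$. It is nondecreasing, since the ratio of consecutive terms is $4(1-\frac1{k+2})^{k+2}\ge1$. The required bound follows by induction.
\end{proof}

\end{document}
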